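# RATES OF CONVERGENCE IN THE SHANNON LOWER BOUND AND BEST APPROXIMATION OF A DENSITY BY GAUSSIAN MIXTURES

Claude

*Autonomous unpublished manuscript*

In this paper, we determine how fast the rate-distortion function under squared error approaches the Shannon lower bound as the distortion $D$ goes to 0. For every source on $\mathbb R^d$ whose log-density is uniformly Hölder, we give matching upper and lower bounds on the gap in terms of an explicit Fourier functional. We deduce that, for all $\beta>0$, the gap is $O((D/\log(1/D))^\beta)$ if and only if the square root of the density belongs to the Besov space $B^\beta_{2,\infty}$. We obtain the exact constant for densities with isolated singularities; for the Laplace source the gap is equivalent to $(3\pi)^{-1}(D/\log(1/D))^{3/2}$. We also find the exact exponential rate for Student, logistic and symmetric stable sources, and we show that jumps produce a term of order $\sqrt D$. The same results hold for the Kullback–Leibler distance from a density to the Gaussian location mixtures with variance $D$.

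**1. Introduction.** Let $X$ be a random vector in $\mathbb R^d$ with density $f$ and finite differential entropy $h(f)$. Its rate-distortion function,

$$R(D)=\inf\{I(X;Y);\ E|X-Y|^2\le dD\},$$

is the smallest rate at which the source can be encoded with mean squared error $D$ per coordinate. It is rarely known in closed form (see [2], and [20] for a recent account). In high resolution theory it is therefore replaced by the lower bound of Shannon [17]. We study the error made in doing so,

$$\Delta(D)=R(D)-h(f)+\frac d2\log(2\pi eD)\ \ge 0. \tag{1.1}$$

The gap vanishes exactly when $X$ has a Gaussian component of variance $D$ (see [2, 6]). This excludes the uniform, exponential, Laplace, Student and logistic sources, for every $D$.

Lin'kov [12] proved that $\Delta(D)\to0$ under regularity conditions. Linder and Zamir [11] weakened these conditions, and Koch [8] showed that the convergence holds if and only if the integer part of $X$ has finite entropy. Less is known about its speed. The test channel $Y=X+\sqrt DZ$, with $Z$ standard Gaussian, together with de Bruijn's identity [19], gives $\Delta(D)=O(D)$ when the Fisher information is finite. The paper [13] bounds $\Delta$ uniformly in $D$ for log-concave sources, and Kostina [9] obtains a finite blocklength expansion around the Shannon bound with a remainder $O(\sqrt D)$. These are all upper bounds. To our knowledge, the asymptotic size of the gap has not been determined, even for the Laplace source.

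The question is closely related to mixture models. Let $\phi_s$ be the $\mathcal N(0,sI_d)$ density and

$$J(s)=J_f(s)=\inf_Q \mathrm{KL}(f,Q*\phi_s), \tag{1.2}$$

where $Q$ ranges over probability measures. By the dual representation of $R$ (see [2, 3]), $\Delta(D)$ lies between $J(D)$ and $J((1+\varepsilon)D)$ for small $D$. Upper bounds on $J$ have been obtained in Bayesian density estimation. Rousseau [15] showed, for mixtures of Betas, that high orders of approximation can be reached by correcting the mixing density while keeping it positive. The papers [10, 18] apply this idea to Gaussian kernels and obtain $J(s)=O(s^\beta)$ under local $\beta$-Hölder and tail conditions, and [16] treats analytic densities.

We use the same idea of a corrected mixing density, and we find the largest correction that positivity allows. If $f=Q*\phi_s$, then $|\hat f(\xi)|\le e^{-s|\xi|^2/2}$, and a similar inequality holds after multiplying $f$ by a Gaussian window. We prove that these inequalities on moduli are asymptotically the only obstruction: the gap is the energy by which the windowed characteristic functions exceed this threshold. In particular, as $D\to0$,

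$$\begin{aligned}
\Delta(D)&\sim \frac1{3\pi}\Big(\frac{D}{\log(1/D)}\Big)^{3/2} &&\text{for } f(x)=\tfrac12e^{-|x|},\\
\log\Delta(D)&\sim-4/D &&\text{for } f(x)=1/(\pi(1+x^2)).
\end{aligned}$$

1.1. *Notation.* Logarithms are natural, $\mathrm{KL}(f,g)=\int f\log(f/g)$ and $\hat v(\xi)=\int v(u)e^{-i\xi\cdot u}du$. The letters $c,C$ denote generic positive constants, and $O(t^\infty)$ means $O(t^H)$ for all $H>0$. We set

$$\psi=\sqrt f,\qquad T(\Omega)=(2\pi)^{-d}\int_{|\xi|>\Omega}|\hat\psi(\xi)|^2d\xi .$$

For small $t>0$, let

$$\ell=\log(1/t),\qquad r=\ell\sqrt t,\qquad \gamma=\phi_{r^2},\qquad \theta(\xi)=e^{-t|\xi|^2/2},$$

$$c_r=\int\gamma^2=(4\pi r^2)^{-d/2},\qquad d\nu(\xi)=\frac{d\xi}{(2\pi)^dc_r}.$$

Then $\gamma^2=c_r\phi_{r^2/2}$ and, for real $v,w\in L_2$ and $\eta>0$,

$$\frac1{c_r}\int vw=\int\hat v\,\overline{\hat w}\,d\nu,\qquad \int\theta^\eta d\nu=(2/\eta)^{d/2}\ell^d. \tag{1.3}$$

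We write

$$f_r=f*\gamma,\qquad q_x(u)=\frac{f(x+u)\gamma(u)}{f_r(x)},\qquad \chi_x=\hat q_x .$$

Thus $q_x$ is the conditional density of $X-x$ given $X+rZ=x$. The functional which governs the gap is

$$G_f(t)=\frac12\int f_r(x)\int\big(|\chi_x(\xi)|-\theta(\xi)\big)_+^2\,d\nu(\xi)\,dx. \tag{1.4}$$

1.2. *Assumptions.* We always suppose that $\int f|\log f|<\infty$. Except in Theorem 2.5, $f$ is positive and satisfies one of the following conditions, for some $L>0$ and $0<\kappa\le1$.

ASSUMPTION $\mathbf A_0$. $|\log f(x)-\log f(y)|\le L|x-y|^\kappa$ whenever $|x-y|\le1$.

ASSUMPTION $\mathbf A_1$. All moments of $f$ are finite and, for some $k\ge1$, $|\log f(x)-\log f(y)|\le L(1+|x|)^k|x-y|^\kappa$ whenever $|x-y|\le1$.

The first assumption covers exponential and heavier tails, and the second allows lighter tails. The exponent $\kappa$ may be arbitrarily small and does not appear in the rates.

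1.3. *Organization of the paper.* Section 2 states the results on the gap. Section 3 contains the two-sided approximation theorem for Gaussian mixtures and its transfer to $\Delta$, which yields Theorem 2.1. The other theorems are proved in Section 4. Two auxiliary lemmas are proved in the appendices.

**2. Rates of convergence of the gap.** We first give the general result, and then evaluate it according to the regularity of the source. All the statements of this section also hold with $J$ in place of $\Delta$.

THEOREM 2.1. *Let $f$ satisfy Assumption $\mathbf A_0$. Then for all $\varepsilon\in(0,1)$ and all $D$ small enough,*

$$(1-\varepsilon)\,G_f((1-\varepsilon)D)\le\Delta(D)\le(1+\varepsilon)\,G_f((1+\varepsilon)D).$$

There is no additive remainder, so the theorem applies however fast $\Delta$ decreases. Its first consequence characterizes the sources which have a given polynomial rate.

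THEOREM 2.2. *Let $f$ satisfy Assumption $\mathbf A_0$ or $\mathbf A_1$, and let $\beta>0$. Then*

$$\Delta(D)=O\Big(\Big(\frac D{\log(1/D)}\Big)^{\beta}\Big)\quad\Longleftrightarrow\quad T(\Omega)=O(\Omega^{-2\beta}).$$

*The same equivalence holds with $o$ on both sides.*

The condition on the right means that $\sqrt f\in B^\beta_{2,\infty}(\mathbb R^d)$. Finite Fisher information implies $T(\Omega)=o(\Omega^{-2})$. Hence, under either assumption, the classical bound $O(D)$ always improves to $o(D/\log(1/D))$. At smoothness $\beta$, the theorem gains a factor $\log^\beta(1/D)$ over the order obtained in [10, 18], and shows that nothing more can be gained.

When the lack of smoothness comes from finitely many points, we obtain the constant.

THEOREM 2.3. *Let $f$ satisfy Assumption $\mathbf A_0$ or $\mathbf A_1$. Suppose that for some $\alpha>0$, finitely many distinct points $x_j$ and continuous functions $A_j$ on the unit sphere,*

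$$\hat\psi(\xi)=|\xi|^{-\alpha-d}\Big(\sum_jA_j(\xi/|\xi|)e^{-i\xi\cdot x_j}+o(1)\Big),\qquad|\xi|\to\infty. \tag{2.1}$$

*If $A=\sum_j\int_{S^{d-1}}|A_j|^2>0$, with counting measure when $d=1$, then*

$$\Delta(D)\sim\frac{2A}{(2\pi)^d(2\alpha+d)}\Big(\frac{D}{\alpha\log(1/D)}\Big)^{\alpha+d/2}.$$

In other words, the frequencies above $(\alpha\log(1/D)/D)^{1/2}$ are lost and those below are recovered. Logarithmic cutoffs of this kind are familiar in Gaussian deconvolution [5].

Pólya [14] proved that, for all $\alpha>0$,

$$\lim_{\xi\to+\infty}\xi^{\alpha+1}\int_{\mathbb R}e^{-|x|^\alpha}e^{-i\xi x}dx=2\Gamma(\alpha+1)\sin(\pi\alpha/2).$$

This gives (2.1) for the generalized Gaussian sources.

COROLLARY 2.1. *Let $f(x)=\alpha e^{-|x|^\alpha}/(2\Gamma(1/\alpha))$ on $\mathbb R$, where $\alpha>0$ is not an even integer. Then*

$$\Delta(D)\sim\frac{\alpha\,\Gamma(\alpha+1)^2\sin^2(\pi\alpha/2)}{\pi(2\alpha+1)\Gamma(1/\alpha)}\Big(\frac{D}{\alpha\log(1/D)}\Big)^{\alpha+1/2}.$$

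The Laplace source is the case $\alpha=1$. We now turn to infinitely smooth densities.

THEOREM 2.4. *Let $f$ satisfy Assumption $\mathbf A_0$, and let $b>0$ and $0<\alpha<2$. Suppose that $\log\max_{|\xi|=\Omega}|\hat f(\xi)|\sim-b\Omega^\alpha$ and that, as $|\xi|\to\infty$,*

$$\sup_x\frac1{f(x)}\Big|\int f(x+u)\phi_1(u)e^{-i\xi\cdot u}du\Big|\le e^{-(b+o(1))|\xi|^\alpha}. \tag{2.2}$$

*Then*

$$\log\Delta(D)\sim-2b\,(2b/D)^{\alpha/(2-\alpha)}.$$

*If $f=\int\phi_v\,d\mu(v)$ is a scale mixture of Gaussians, then (2.2) follows from the other hypotheses.*

The Student, logistic and symmetric stable densities on $\mathbb R$ are such scale mixtures [1], and $f'/f$ is bounded for each of them (for stable laws, by the tail expansions in [21]). Hence $\log\Delta(D)$ is equivalent to:

- $-4n/D$ for the Student law with $n$ degrees of freedom;
- $-4\pi^2/D$ for the standard logistic law;
- $-2(2/D)^{\alpha/(2-\alpha)}$ when $\hat f(\xi)=e^{-|\xi|^\alpha}$, $0<\alpha<2$.

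A jump is not a small perturbation at any scale and needs a separate treatment. Let $\Psi(u,v)=u\log(u/v)-u+v\ge0$, with $\Psi(0,v)=v$. For $u,v\ge0$ and $H=u1_{(-\infty,0)}+v1_{(0,\infty)}$, define

$$\mathcal K(u,v)=\inf_Q\int_{\mathbb R}\Psi(H,Q*\phi_1),$$

where $Q$ ranges over nonnegative locally finite measures.

THEOREM 2.5. *Let $d=1$. Suppose that finitely many points $x_j$ divide $\mathbb R$ into open intervals, on each of which either $f=0$ or $\log f$ is Lipschitz. Then*

$$\lim_{D\to0}\frac{\Delta(D)}{\sqrt D}=\sum_j\mathcal K(f(x_j-),f(x_j+)),$$

*and $0<\mathcal K(u,v)<\infty$ whenever $u\ne v$.*

Thus $\Delta(D)\sim\mathcal K(0,1)\sqrt D$ for the standard exponential source, and $\Delta(D)\sim2\mathcal K(0,1)\sqrt D$ for the uniform source on $[0,1]$. We do not have a closed form for $\mathcal K(0,1)$. Unbounded densities, and densities which decrease continuously to zero at a finite point, are not covered by our results.

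**3. Approximation of a density by Gaussian mixtures.** We first bound $J$ for densities which vary little on the scale $r$. We then pass to Assumptions $\mathbf A_0$ and $\mathbf A_1$ and to the gap.

3.1. *Slowly varying densities.* Fix $a>0$, put $\omega=t^a$, and consider the positive densities such that

$$|\log f(x+u)-\log f(x)|\le\omega(1+|u|/r)\qquad\forall x,u\in\mathbb R^d. \tag{3.1}$$

In this subsection, all constants and $o(1)$ terms are uniform in $x$ and over these densities.

THEOREM 3.1. *Let $\varepsilon\in(0,1)$ and $t<t_0(a,\varepsilon,d)$. Let $f$ satisfy (3.1), let $f_*$ be any density, and put $\delta=\mathrm{KL}(f_*,f)+\|f_*-f\|_1$. Then $G_f(t)\le C\omega^2$ and*

$$J_{f_*}((1-\varepsilon)t)\le(1+\varepsilon)G_f(t)+\delta, \tag{3.2}$$

$$J_{f_*}((1+\varepsilon)t)\ge(1-\varepsilon)G_f(t)-\delta. \tag{3.3}$$

The proof combines the inversion of the windowed Fourier transform [7] with soft thresholding, as used for wavelet coefficients in [4]. Write

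$$\chi_x^0=\chi_x\min(1,\theta/|\chi_x|),\qquad\chi_x^1=\chi_x-\chi_x^0 .$$

Then $\chi^0_x(\xi)$ is the projection of $\chi_x(\xi)$ on the disc of radius $\theta(\xi)$, and $|\chi^1_x|=(|\chi_x|-\theta)_+$. Let $q_x=q_x^0+q_x^1$ be the corresponding decomposition of $q_x$. Both terms are real, and by (1.3),

$$2G_f(t)=\frac1{c_r}\int f_r(x)\|q_x^1\|_2^2\,dx. \tag{3.4}$$

The functions $q^0_x$ will provide a mixture close to $f$. The functions $q^1_x$ will provide a test function showing that no mixture is closer. Set

$$\Lambda=(a\ell/t)^{1/2}.$$

LEMMA 3.1. *Under (3.1), for $t$ small enough:*

(i) *if $g=f(1+O(\omega))$ or $g=f^{-1}(1+O(\omega))$, then $g*\phi_v=g(1+O(\omega))$ for all $v\le r^2$; in particular $f_r=f(1+O(\omega))$;*

(ii) *$|\chi_x^1|\le C\omega$, $G_f(t)\le C\omega^2$, and $|\chi^0_x-\hat\gamma|\le C\omega^\eta\theta^{1-\eta}$ for all $\eta\in[0,1]$;*

(iii) *$\|q^1_x\|_\infty=o(c_r)$;*

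(iv) *$\chi_x^1(\xi)=0$ for $|\xi|\le\Lambda$.*

PROOF. By (3.1) and the convexity of the exponential,

$$|(f(x+u)/f(x))^{\pm1}-1|\le\omega e^{1+|u|/r}.$$

Integrating against $\phi_v$ gives (i). It follows that

$$|q_x(u)-\gamma(u)|\le C\omega e^{|u|/r}\gamma(u). \tag{3.5}$$

Hence $|\chi_x-\hat\gamma|\le C\omega$ and $\|q_x-\gamma\|_2^2\le C\omega^2c_r$. Since $0\le\hat\gamma\le\theta$, the projection fixes $\hat\gamma$. Therefore $|\chi^1_x|\le|\chi_x-\hat\gamma|$ and, the projection being a contraction, $|\chi^0_x-\hat\gamma|\le\min(C\omega,2\theta)$. This proves (ii).

Taking $\eta=1/2$ and using (1.3), we obtain $\|q^0_x-\gamma\|_\infty\le Cc_r\omega^{1/2}\ell^d$. Together with (3.5), this gives (iii).

For (iv), first let $r|\xi|\le1$. Since $q_x\ge\gamma/2$ on $\{|u|\le r\}$,

$$1-|\chi_x(\xi)|^2=\iint\big(1-\cos(\xi\cdot(u-u'))\big)q_x(u)q_x(u')\,du\,du'\ge cr^2|\xi|^2\ge t|\xi|^2\ge1-\theta(\xi)^2 .$$

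If $1/r<|\xi|\le\Lambda$, then $\hat\gamma\le e^{-1/4}\theta$ and $\theta\ge\omega^{1/2}$, so that $|\chi_x|\le(e^{-1/4}+C\omega^{1/2})\theta\le\theta$. $\square$

PROOF OF THEOREM 3.1. We begin with (3.2), and put $s=(1-\varepsilon)t$. We have $f(y)\gamma(y-x)=f_r(x)q_x(y-x)$. Multiplying by $\gamma(y-x)$ and integrating in $x$ gives $f=F_0+F_1$, where

$$F_i(y)=\frac1{c_r}\int f_r(x)\gamma(y-x)q^i_x(y-x)\,dx .$$

We show that $F_0$ is a mixture with a positive mixing density. Let $\lambda=r^2/(r^2-s)$ and

$$e_\xi(u)=\phi_{r^2-s}(u)\exp\{i\lambda\xi\cdot u+\lambda s|\xi|^2/2\}.$$

Comparing Fourier transforms shows that $e_\xi*\phi_s(u)=\gamma(u)e^{i\xi\cdot u}$. Writing $q_x^0=\gamma+(q^0_x-\gamma)$, we deduce that $c_r^{-1}\gamma q^0_x=g_x*\phi_s$, with the real function

$$g_x=\phi_{r^2/2-s}+\int(\chi^0_x-\hat\gamma)(\xi)\,e_\xi\,d\nu(\xi).$$

For small $t$ we have $\lambda s\le(1-\varepsilon/2)t$. Lemma 3.1(ii) with $\eta=\varepsilon/4$ then bounds the modulus of the last integral by

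$$C\omega^{\varepsilon/4}\phi_{r^2-s}\int\theta^{\varepsilon/4}d\nu=o(1)\,\phi_{r^2-s}.$$

Consequently, by Lemma 3.1(i), the function $g(y)=\int f_r(x)g_x(y-x)dx$ satisfies

$$g=f(1+o(1))>0,\qquad F_0=g*\phi_s=f(1+o(1)),$$

uniformly on $\mathbb R^d$. In particular $\|F_1/f\|_\infty=o(1)$.

Let $p=F_0/\int F_0$, which is of the form $Q*\phi_s$. Since $\log\int F_0\le-\int F_1$,

$$\mathrm{KL}(f,p)\le-\int f\log\Big(1-\frac{F_1}f\Big)-\int F_1=\Big(\frac12+o(1)\Big)\int\frac{F_1^2}f .$$

By the Cauchy–Schwarz inequality,

$$F_1(y)^2\le(f_r*\phi_{r^2/2})(y)\ \frac1{c_r}\int f_r(x)q^1_x(y-x)^2dx .$$

The first factor is $f(y)(1+o(1))$, so (3.4) gives $\mathrm{KL}(f,p)\le(1+o(1))G_f(t)$. Finally $|\log(f/p)|\le1$, whence $\mathrm{KL}(f_*,p)\le\mathrm{KL}(f,p)+\delta$. This proves (3.2).

We now prove (3.3). Put $s=(1+\varepsilon)t$ and let $p=Q*\phi_s$ be any mixture. For all $z$, the function $u\mapsto\phi_s(z+u)\gamma(u)$ is proportional to a Gaussian density with variance $sr^2/(s+r^2)$, which is at least $t$ when $t$ is small. Hence

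$$\Big|\int p(x+u)\gamma(u)e^{-i\xi\cdot u}du\Big|\le(p*\gamma)(x)\,\theta(\xi). \tag{3.6}$$

Define

$$w_1(y)=\frac1{c_r}\int\gamma(y-x)q^1_x(y-x)\,dx,\qquad\tau(x)=\int\theta|\chi^1_x|\,d\nu,\qquad w=w_1-\tau*\gamma .$$

By Lemma 3.1, $\|w_1\|_\infty=o(1)$ and $\tau\le C\omega\ell^d$, so that $\|w\|_\infty=o(1)$. Parseval's identity (1.3) and (3.6) give

$$\int pw_1\le\int(p*\gamma)\tau=\int p\,(\tau*\gamma).$$

For $f$ itself we use $\chi_x\overline{\chi^1_x}=|\chi^1_x|^2+\theta|\chi^1_x|$, which gives $\int fw_1=2G_f(t)+\int f_r\tau$. Thus

$$\int pw\le0,\qquad\int fw=2G_f(t). \tag{3.7}$$

It remains to bound $\int fw^2$. By the Cauchy–Schwarz inequality,

$$w_1(y)^2\le(f_r^{-1}*\phi_{r^2/2})(y)\ \frac1{c_r}\int f_r(x)q^1_x(y-x)^2dx,$$

and so $\int fw_1^2\le(2+o(1))G_f(t)$, by Lemma 3.1(i) and (3.4). Moreover $\int_{|\xi|>\Lambda}\theta^2d\nu\le C\omega^{1/2}\ell^d$. Hence Lemma 3.1(iv) implies $\tau(x)^2\le o(1)\int|\chi^1_x|^2d\nu$, and

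$$\int f(\tau*\gamma)^2\le\int f_r\tau^2\le o(1)\,G_f(t).$$

Therefore $\int fw^2\le(2+o(1))G_f(t)$. By Jensen's inequality and (3.7),

$$\begin{aligned}
\mathrm{KL}(f_*,p)&\ge\int f_*\log(1+w)-\log\int p(1+w)\\
&\ge\int fw-\Big(\frac12+o(1)\Big)\int fw^2-\|f_*-f\|_1\ \ge\ (1-o(1))G_f(t)-\delta .
\end{aligned}$$

The last bound does not depend on $p$, and (3.3) follows. $\square$

3.2. *From mixtures to the gap.* We need two lemmas, which are proved in Appendices A and B.

LEMMA 3.2. *The function $J$ is nondecreasing and $\Delta\ge J$. If $J(s)\to0$ as $s\to0$, then for all $\varepsilon>0$, $\Delta(D)\le J((1+\varepsilon)D)$ when $D$ is small enough.*

LEMMA 3.3. *Let $f$ satisfy Assumption $\mathbf A_0$ or $\mathbf A_1$, and let $0<a<\kappa/4$. For small $t$ there is a density $f^{(t)}$ satisfying (3.1), such that $f^{(t)}/f\to1$ locally uniformly and*

$$\mathrm{KL}(f,f^{(t)})+\|f-f^{(t)}\|_1=O(t^\infty).$$

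*Under Assumption $\mathbf A_0$ one can take $f^{(t)}=f$.*

From now on we write $G(t)=G_{f^{(t)}}(t)$.

COROLLARY 3.1. *Under Assumption $\mathbf A_0$ or $\mathbf A_1$, for all $\varepsilon\in(0,1)$ and $D$ small enough,*

$$(1-\varepsilon)G((1-\varepsilon)D)-O(D^\infty)\le J(D)\le\Delta(D)\le(1+\varepsilon)G((1+\varepsilon)D)+O(D^\infty).$$

*Under Assumption $\mathbf A_0$ the two remainders are zero.*

PROOF. We apply Theorem 3.1 to $f^{(t)}$, with $f_*=f$. It shows first that $J(s)\to0$. For the lower bound, use (3.3) with $t=(1-\varepsilon)D$, noting that $(1+\varepsilon)t\le D$. For the upper bound, let $t=(1+\varepsilon)D$. Since $(1-\varepsilon/4)(1+\varepsilon)>1$, Lemma 3.2 gives $\Delta(D)\le J((1-\varepsilon/4)t)$, and we use (3.2) with $\varepsilon/4$. $\square$

Theorem 2.1 is the case of Assumption $\mathbf A_0$.

**4. Proofs of Theorems 2.2–2.5.** For Theorems 2.2 and 2.3 we express $G$ in terms of $\psi$. For $v\in L_2$ and for a function $W$ of $(x,\xi)$, let

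$$Sv(x,\xi)=\int v(x+u)\gamma(u)e^{-i\xi\cdot u}du,\qquad\|W\|_\Omega^2=\int\!\!\int_{|\xi|>\Omega}|W(x,\xi)|^2d\nu(\xi)\,dx .$$

The Fourier transform of $x\mapsto Sv(x,\xi)$ is $\hat v(\zeta)\hat\gamma(\xi-\zeta)$. Therefore

$$\|Sv\|_\Omega^2=(2\pi)^{-d}\int|\hat v(\zeta)|^2P(|\zeta+N|>\Omega)\,d\zeta\ \le\ \|v\|_2^2, \tag{4.1}$$

where $N$ has the law $\hat\gamma^2d\nu$, which is $\mathcal N(0,I_d/(2r^2))$. We have $P(|N|>t^{-1/2})\le Ce^{-c\ell^2}=O(t^\infty)$ and $t^{-1/2}=o(\Lambda)$. Hence, for $\Omega\ge\Lambda/4$,

$$T(2\Omega)-O(t^\infty)\le\|S\psi\|^2_\Omega\le T(\Omega/2)+O(t^\infty). \tag{4.2}$$

LEMMA 4.1. *Let $m=(f^{(t)}*\gamma)^{1/2}$. Under Assumption $\mathbf A_0$ or $\mathbf A_1$,*

$$\sqrt{2G(t)}=\big\|(2|S\psi|-m\theta)_+\big\|_\Lambda+O\big(\omega\,T(\Lambda/8)^{1/2}\big)+O(t^\infty).$$

PROOF. Since $\|\psi-(f^{(t)})^{1/2}\|_2=O(t^\infty)$, replacing $f$ by $f^{(t)}$ changes $S\psi$ and $T^{1/2}$ by $O(t^\infty)$. We may thus suppose that $f=f^{(t)}$. By Lemma 3.1(iv),

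$$\sqrt{2G(t)}=\|(|Sf|/m-m\theta)_+\|_\Lambda.$$

Let $v_x(u)=(\psi(x+u)-m(x))\gamma(u)^{1/2}$. Expanding the square $v_x^2$ gives

$$\frac{Sf}m=2S\psi-m\hat\gamma+\frac{\widehat{v_x^2}}m .$$

It is enough to bound the norms of the last two terms. For the first, $\|m\hat\gamma\|^2_\Lambda=P(|N|>\Lambda)=O(t^\infty)$.

For the second, let $\Pi_\Omega$ be the orthogonal projection of $L_2$ on the frequencies $|\xi|>\Omega$. By dilating a fixed Schwartz function, we obtain $\Phi$ with $\|\Phi\|_1\le C$ and $1_{\{|\xi|\le\Lambda/4\}}\le\hat\Phi\le1_{\{|\xi|\le\Lambda/2\}}$. The spectrum of $(\Phi*v_x)^2$ lies in $\{|\xi|\le\Lambda\}$, so that

$$\|\Pi_\Lambda(v_x^2)\|_2\le\|v_x^2-(\Phi*v_x)^2\|_2\le C\|v_x\|_\infty\|\Pi_{\Lambda/4}v_x\|_2 .$$

By (3.1) and Lemma 3.1(i), $\|v_x\|^2_\infty\le C\omega^2m(x)^2c_r$. Therefore

$$\big\|\widehat{v_x^2}/m\big\|_\Lambda^2\le C\omega^2\int\|\Pi_{\Lambda/4}v_x\|_2^2\,dx\le C\omega^2\,T(\Lambda/8)+O(t^\infty).$$

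In the last step we used $\|\Pi_{\Lambda/4}\gamma^{1/2}\|_2=O(t^\infty)$ and the analogue of (4.2) for the window $\gamma^{1/2}$. This window has unit $L_2$ norm, and the corresponding $N$ has covariance $I_d/(4r^2)$. $\square$

4.1. *Proof of Theorem 2.2.* Recall that $\Lambda^{-2}=t/(a\log(1/t))$. By Corollary 3.1, the condition on $\Delta$ is equivalent to $G(t)=O(\Lambda^{-2\beta})$, and likewise with $o$. Lemma 4.1 and (4.2) give

$$G(t)\le C\,T(\Lambda/8)+O(t^\infty),$$

which proves the implications from right to left.

Conversely, choose $K\ge1$ with $aK^2/2>\beta+1$. Since $\int m^2=1$,

$$\|m\theta\|^2_{K\Lambda}\le t^{aK^2/2}\int\theta\,d\nu=O(t^{\beta+1}).$$

Moreover $\|(2|S\psi|-m\theta)_+\|_\Lambda\ge2\|S\psi\|_{K\Lambda}-\|m\theta\|_{K\Lambda}$. Lemma 4.1 and (4.2) thus imply

$$T(2K\Lambda)\le CG(t)+C\omega^2T(\Lambda/8)+O(t^{\beta+1}).$$

In terms of $U(\Omega)=\Omega^{2\beta}T(\Omega)$, this reads

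$$U(2K\Lambda)\le C\Lambda^{2\beta}G(t)+o(1)\,U(\Lambda/8)+o(1). \tag{4.3}$$

As $t\to0$, $\Lambda$ takes all large values. If $\Lambda^{2\beta}G(t)$ is bounded, then $U(16K\Omega)\le C+U(\Omega)/2$ for all large $\Omega$. Since $U$ is locally bounded, iteration shows that it is bounded. If in addition $\Lambda^{2\beta}G(t)\to0$, then (4.3) gives $U(\Omega)\to0$. $\square$

4.2. *Proof of Theorem 2.3.* Take $a<\min(\kappa,\alpha)/4$ and put $\Omega_t=(\alpha\ell/t)^{1/2}$. This is a fixed multiple of $\Lambda$, larger than $2\Lambda$. Let $\varrho_t=\Omega_t^{-\alpha-d/2}$. By (2.1), $T(\Omega)=O(\Omega^{-2\alpha-d})$, so the remainders in Lemma 4.1 are $o(\varrho_t)$.

We compare $S\psi$ with

$$M(x,\xi)=|\xi|^{-\alpha-d}\sum_jA_j(\xi/|\xi|)\,e^{-i\xi\cdot(x_j-x)}\gamma(x_j-x).$$

The Fourier transform of $S\psi-M$ in the variable $x$ is

$$\Big(\hat\psi(\zeta)-|\xi|^{-\alpha-d}\sum_jA_j(\xi/|\xi|)e^{-i\zeta\cdot x_j}\Big)\hat\gamma(\xi-\zeta).$$

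When $|\xi|>\Lambda$ and $|\zeta-\xi|\le t^{-1/2}$, we have $|\zeta-\xi|=o(|\xi|)$. The bracket is then $o(|\xi|^{-\alpha-d})$ uniformly, by (2.1) and the continuity of the $A_j$. The region $|\zeta-\xi|>t^{-1/2}$ contributes $O(t^\infty)$, as in (4.2). Hence $\|S\psi-M\|_\Lambda=o(\varrho_t)$.

Let $V$ be the union of the balls with centres $x_j$ and radius $r\ell$, which are disjoint for small $t$. Outside its own ball, each term of $M$ has norm $O(t^\infty)$. Consequently

$$\sqrt{2G(t)}=\big\|(2|M|-m\theta)_+1_V\big\|_\Lambda+o(\varrho_t), \tag{4.4}$$

and for $\Omega\ge\Lambda$,

$$\|M1_V\|_\Omega^2=B\,\Omega^{-2\alpha-d}+O(t^\infty),\qquad B=\frac A{(2\pi)^d(2\alpha+d)}. \tag{4.5}$$

On $V$ we have $c\le m\le C$, by Lemmas 3.1(i) and 3.3. Fix $\eta\in(0,1/2)$. If $\Lambda<|\xi|\le(1-\eta)\Omega_t$, then

$$|M|\le C\Lambda^{-\alpha}(r\Lambda)^{-d}\le Ct^{\alpha/2},\qquad\theta\ge t^{(1-\eta)^2\alpha/2}.$$

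The positive part in (4.4) therefore vanishes there when $t$ is small. If $|\xi|>(1+\eta)\Omega_t$, then $\theta^2\le t^{\alpha(1+\eta)}\theta^{2\eta/(1+\eta)}$, and so

$$\|m\theta1_V\|^2_{(1+\eta)\Omega_t}\le C(r\ell)^d\,t^{\alpha(1+\eta)}\ell^d=o(\varrho_t^2).$$

We conclude that

$$2\|M1_V\|_{(1+\eta)\Omega_t}-o(\varrho_t)\le\sqrt{2G(t)}\le2\|M1_V\|_{(1-\eta)\Omega_t}+o(\varrho_t).$$

Using (4.5) and letting $\eta\to0$, we find $G(t)\sim2B\,\Omega_t^{-2\alpha-d}$. The theorem follows from Corollary 3.1 on letting $\varepsilon\to0$. $\square$

4.3. *Proof of Theorem 2.4.* Every mixture $p=Q*\phi_D$ satisfies $|\hat p(\xi)|\le e^{-D|\xi|^2/2}$. By Pinsker's inequality, for all $\xi$,

$$\Delta(D)\ge J(D)\ge\tfrac12\big(|\hat f(\xi)|-e^{-D|\xi|^2/2}\big)_+^2 .$$

Let $\xi$ maximize $|\hat f|$ on the sphere of radius $(1+\eta)(2b/D)^{1/(2-\alpha)}$. There $D|\xi|^2/2=(1+\eta)^{2-\alpha}b|\xi|^\alpha$, so the Gaussian term is negligible. Letting $D\to0$ and then $\eta\to0$ gives the lower bound.

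For the upper bound, fix $0<b_1<b$. Choose $b_2<b$ and $\eta\in(0,1)$ with $b_2(1-\eta)^\alpha>b_1$. The left-hand side of (2.2) is bounded, by Assumption $\mathbf A_0$, and hence is at most $Ce^{-b_2|\xi|^\alpha}$ for all $\xi$. We have

$$\gamma(u)=r^{-d}\phi_1(u)e^{-|u|^2/(2\rho^2)},\qquad\rho^{-2}=r^{-2}-1,$$

and $r\le\rho\le2r$. Taking the Fourier transform of this product gives

$$|\chi_x(\xi)|\le C\int e^{-b_2|\zeta|^\alpha}e^{-r^2|\xi-\zeta|^2/2}d\zeta\le C|\xi|^de^{-b_2(1-\eta)^\alpha|\xi|^\alpha}+Ce^{-\eta^2r^2|\xi|^2/2},$$

where the integral has been split at $|\zeta-\xi|=\eta|\xi|$. For small $t$ and $|\xi|>\Lambda$, this is at most $(e^{-b_1|\xi|^\alpha}+\theta(\xi))/2$. With Lemma 3.1(iv), we obtain for all $x$ and $\xi$

$$(|\chi_x(\xi)|-\theta(\xi))_+\le(e^{-b_1|\xi|^\alpha}-\theta(\xi))_+ .$$

The right-hand side vanishes for $|\xi|\le\Omega_1=(2b_1/t)^{1/(2-\alpha)}$. Thus

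$$G_f(t)\le\int_{|\xi|>\Omega_1}e^{-2b_1|\xi|^\alpha}d\xi=e^{-(2b_1+o(1))\Omega_1^\alpha}.$$

We apply Theorem 2.1 and let $b_1\to b$ and $\varepsilon\to0$.

Finally, let $f=\int\phi_v\,d\mu(v)$. The function $u\mapsto\phi_v(x+u)\phi_1(u)$ is $\phi_{1+v}(x)$ times a Gaussian density of variance $v/(1+v)$. The modulus of the integral in (2.2) is therefore at most

$$\int\phi_{1+v}(x)\,e^{-v|\xi|^2/(2+2v)}\,d\mu(v).$$

For small $\eta>0$, choose $v_1$ with $\mu((\eta,v_1])>0$. We have $\phi_{1+v}\le(1+v')^{d/2}\phi_{1+v'}$ when $v\le v'$. Averaging over $v'\in(\eta,v_1]$ shows that $\phi_{1+v}\le Cf*\phi_1\le Cf$ for all $v\le\eta$. Splitting the integral at $v=\eta$, we bound the left-hand side of (2.2) by

$$C\hat f\big(\xi/\sqrt{1+\eta}\big)+Ce^{-\eta|\xi|^2/(2+2\eta)}.$$

Since $\eta$ is arbitrarily small and $\alpha<2$, (2.2) holds. $\square$

4.4. *Proof of Theorem 2.5.* Write $\phi=\phi_1$, $\sigma=\sqrt s$, $F(y)=f(\sigma y)$ and $y_j=x_j/\sigma$. Let $H_j$ be the step function with values $f(x_j-)$ and $f(x_j+)$, and let $\mathcal K_j=\mathcal K(f(x_j-),f(x_j+))$. For a density $p$ and $\lambda>0$, we have $\int\Psi(f,\lambda p)=\mathrm{KL}(f,p)+\lambda-1-\log\lambda$. Hence

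$$J(s)/\sigma=\inf_Q\int\Psi(F,Q*\phi),$$

where $Q$ now ranges over finite nonnegative measures. By Lemma 3.2, it is enough to show that this tends to $\sum_j\mathcal K_j$.

We start with the lower bound. The hypotheses imply that $f$ is bounded, and $\Psi(u,v)\ge v/2-u$. A bound on $\int\Psi(F,Q*\phi)$ therefore implies

$$\sup_yQ([y,y+1])\le C. \tag{4.6}$$

The measures satisfying (4.6) are relatively compact for vague convergence, and along such a convergent sequence $Q*\phi$ converges pointwise. We extract limits of the translates by $-y_j$ of near minimizers, and apply Fatou's lemma on disjoint intervals around the $y_j$. This gives $\liminf J(s)/\sigma\ge\sum_j\mathcal K_j$.

The choice $dQ=H\,dy$ shows that $\mathcal K(u,v)<\infty$. The same compactness argument shows that this infimum is attained by a measure satisfying (4.6). For such a measure, $Q*\phi$ is bounded and Lipschitz. In particular $\mathcal K(u,v)>0$ when $u\ne v$.

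For the upper bound, we first truncate a minimizer $Q$ associated with a step function $H$. Let $p=Q*\phi$ and

$$\zeta_n(y)=\min\{1,(2-|y|/n)_+\},\qquad dQ_n=\zeta_n\,dQ+(1-\zeta_n)H\,dy,\qquad p_n=Q_n*\phi .$$

Then $p_n=\zeta_np+(1-\zeta_n)(H*\phi)+e_n$. By (4.6), $|e_n|\le C/n$ everywhere and $|e_n(y)|\le Ce^{-y^2/16}$ for $|y|\ge4n$. Thus $\|e_n\|_2\to0$. We claim that

$$\int\Psi(H,p_n)\to\int\Psi(H,p). \tag{4.7}$$

On a half-line where $H=0$, this follows by dominated convergence from $p_n\le p+H*\phi$. On a half-line where $H>0$, $p$ tends to $H$ at infinity, because $p$ is Lipschitz and $\Psi(H,p)$ is integrable. Hence $p$, and $p_n$ for large $n$, take their values there in a fixed compact subset of $(0,\infty)$. Both $p-H$ and $H*\phi-H$ are then square integrable on this half-line, so that $p_n-H\to p-H$ in $L_2$. Since $|\partial_v\Psi(H,v)|\le C|v-H|$ on that compact set, (4.7) follows.

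Now fix $n$ large, and let $Q_{j,n}$ be the measure just constructed for $H_j$. For small $\sigma$, let $Q^\sigma$ equal the translate of $Q_{j,n}$ on each interval $[y_j-2n,y_j+2n]$, and $F\,dy$ elsewhere. On bounded sets, $\Psi(F,Q^\sigma*\phi)(y_j+\cdot)$ converges boundedly to $\Psi(H_j,Q_{j,n}*\phi)$.

Let $y$ be at distance $z\ge4n$ from $\{y_j\}$. On $[y-z/2,y+z/2]$ we have $dQ^\sigma=F\,dy$, and either $F=0$ or $\log F$ is $C\sigma$-Lipschitz. Hence

$$Q^\sigma*\phi(y)=F(y)(1+O(\sigma))+O(e^{-z^2/16}),\qquad Q^\sigma*\phi(y)\ge cF(y).$$

For $v\ge cu$ we have $\Psi(u,v)\le C\min\{(v-u)^2/u,|v-u|\}$. It follows that

$$\Psi(F,Q^\sigma*\phi)(y)\le C\sigma^2F(y)+Ce^{-z^2/16}.$$

Since $\int\sigma^2F=\sigma\to0$, we obtain

$$\limsup_{s\to0}J(s)/\sigma\le\sum_j\int\Psi(H_j,Q_{j,n}*\phi).$$

Letting $n\to\infty$ and using (4.7) completes the proof. $\square$

## APPENDIX A: PROOF OF LEMMA 3.2

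The function $J$ is nondecreasing because $Q*\phi_{s'}=(Q*\phi_{s'-s})*\phi_s$ for $s'>s$. The rest of the proof rests on the classical duality of [2, 3], which we recall.

We have $I(X;Y)=\min_QE\,\mathrm{KL}(P_{Y|X},Q)$. For fixed $Q$, the Gibbs variational formula gives

$$\inf_{P_{Y|X}}\Big\{E\,\mathrm{KL}(P_{Y|X},Q)+\frac{E|X-Y|^2}{2s}\Big\}=-E\log\int e^{-|X-y|^2/(2s)}dQ(y).$$

Minimizing over $Q$, we obtain

$$\inf_{D'\ge0}\Big\{R(D')+\frac{dD'}{2s}\Big\}=J(s)+h(f)-\frac d2\log(2\pi s). \tag{A.1}$$

Taking $D'=s=D$ gives $\Delta(D)\ge J(D)$.

The function $R$ is convex, nonnegative and nonincreasing. By (A.1) and Legendre duality, its lower semicontinuous envelope $\bar R$ satisfies

$$\bar R(D)-h(f)+\frac d2\log(2\pi eD)=\sup_{s>0}B_D(s),\qquad B_D(s)=J(s)-\frac d2\Big(\frac Ds-1-\log\frac Ds\Big).$$

Identity (A.1) also shows that $B_D$ is a concave function of $1/s$. We have $B_D(D)\ge0$. If $J(s)\to0$, then $B_D((1+\varepsilon)D)<0$ for small $D$, and by concavity $B_D(s)<0$ for all $s\ge(1+\varepsilon)D$. For smaller $s$, $B_D(s)\le J((1+\varepsilon)D)$.

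This proves the upper bound with $\bar R$ in place of $R$. It also shows that $\bar R$ is finite on $(0,\infty)$. Hence $R$ is finite and convex there, so it is continuous and equal to $\bar R$. $\square$

## APPENDIX B: PROOF OF LEMMA 3.3

Under Assumption $\mathbf A_0$, dividing a segment into steps of length at most 1 gives

$$|\log f(x+u)-\log f(x)|\le L(|u|+|u|^\kappa)\le2Lr^\kappa(1+|u|/r). \tag{B.1}$$

Since $r^\kappa=t^{\kappa/2}\ell^\kappa$, (3.1) holds for small $t$.

Under Assumption $\mathbf A_1$, let $B$ be the closed ball centred at 0 with radius $\rho=t^{-\kappa/(4k)}$, and let $P_B$ be the nearest point projection on $B$. Define

$$\tilde f(x)=f(P_Bx)\,e^{-\mathrm{dist}(x,B)},\qquad f^{(t)}=\tilde f\Big/\int\tilde f .$$

The maps $P_B$ and $\mathrm{dist}(\cdot,B)$ are 1-Lipschitz. Hence $\tilde f$ satisfies (B.1) with $L$ replaced by $L(1+\rho)^k+1\le Ct^{-\kappa/4}$. This gives (3.1) for $a<\kappa/4$.

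We have $f(y)\ge e^{-L}f(x)$ when $|y-x|\le(1+|x|)^{-k/\kappa}$. Since all moments are finite, $f$ therefore decreases faster than any power of $|x|$. Consequently $\int_{B^c}(f+\tilde f)=O(t^\infty)$. As $\tilde f=f$ on $B$, we obtain $\int\tilde f=1+O(t^\infty)$, the $L_1$ bound and the locally uniform convergence.

Finally, $|\log(f/\tilde f)(x)|\le C(1+|x|)^{k+1}$ uniformly in $t$, so that

$$\mathrm{KL}(f,f^{(t)})=\log\int\tilde f+\int_{B^c}f\log(f/\tilde f)=O(t^\infty).\qquad\square$$

## REFERENCES

[1] ANDREWS, D. F. and MALLOWS, C. L. (1974). Scale mixtures of normal distributions. *J. Roy. Statist. Soc. Ser. B* **36** 99–102.

[2] BERGER, T. (1971). *Rate Distortion Theory*. Prentice-Hall, Englewood Cliffs, NJ.

[3] CSISZÁR, I. (1974). On an extremum problem of information theory. *Studia Sci. Math. Hungar.* **9** 57–71.

[4] DONOHO, D. L. and JOHNSTONE, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. *Biometrika* **81** 425–455.

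[5] FAN, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* **19** 1257–1272.

[6] GERRISH, A. M. and SCHULTHEISS, P. M. (1964). Information rates of non-Gaussian processes. *IEEE Trans. Inform. Theory* **10** 265–271.

[7] GRÖCHENIG, K. (2001). *Foundations of Time-Frequency Analysis*. Birkhäuser, Boston.

[8] KOCH, T. (2016). The Shannon lower bound is asymptotically tight. *IEEE Trans. Inform. Theory* **62** 6155–6161.

[9] KOSTINA, V. (2017). Data compression with low distortion and finite blocklength. *IEEE Trans. Inform. Theory* **63** 4268–4285.

[10] KRUIJER, W., ROUSSEAU, J. and VAN DER VAART, A. (2010). Adaptive Bayesian density estimation with location-scale mixtures. *Electron. J. Stat.* **4** 1225–1257.

[11] LINDER, T. and ZAMIR, R. (1994). On the asymptotic tightness of the Shannon lower bound. *IEEE Trans. Inform. Theory* **40** 2026–2031.

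[12] LIN'KOV, YU. N. (1965). Evaluation of ε-entropy of random variables for small ε. *Problems Inform. Transmission* **1**(2) 12–18.

[13] MARSIGLIETTI, A. and KOSTINA, V. (2018). A lower bound on the differential entropy of log-concave random vectors with applications. *Entropy* **20** 185.

[14] PÓLYA, G. (1923). On the zeros of an integral function represented by Fourier's integral. *Messenger of Math.* **52** 185–188.

[15] ROUSSEAU, J. (2010). Rates of convergence for the posterior distributions of mixtures of Betas and adaptive nonparametric estimation of the density. *Ann. Statist.* **38** 146–180.

[16] SCRICCIOLO, C. (2012). Adaptive Bayesian density estimation using Pitman–Yor or normalized inverse-Gaussian process kernel mixtures. arXiv:1210.8094.

[17] SHANNON, C. E. (1959). Coding theorems for a discrete source with a fidelity criterion. *IRE Nat. Conv. Rec.*, Part 4, 142–163.

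[18] SHEN, W., TOKDAR, S. T. and GHOSAL, S. (2013). Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. *Biometrika* **100** 623–640.

[19] STAM, A. J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. *Information and Control* **2** 101–112.

[20] XU, D., HUANG, Y. and YOU, X. (2026). A constructive theory of closed-form rate-distortion functions. arXiv:2611.16253.

[21] ZOLOTAREV, V. M. (1986). *One-Dimensional Stable Distributions*. Amer. Math. Soc., Providence, RI.
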